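# An elementary proof that the first homology of a Peano continuum is finitely generated or has the cardinality of the continuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conner and Corson proved that the first singular homology group of a compact, locally connected metric space is finitely generated or has cardinality $2^{\aleph_0}$. We give a short, self-contained proof. Its main step is a nested-sets argument in a complete metric space of singular 2-chains. It does not use the theory of analytic sets, the Baire property, the Kuratowski–Ulam theorem or the fundamental group.

## 1. Introduction

Throughout, $X$ is a compact, locally connected metric space, and $H_1(X)$ is its first singular homology group with integer coefficients.

**Theorem** (Conner–Corson [2]). *Either $H_1(X)$ is finitely generated, and hence a direct sum of finitely many cyclic groups, or it is uncountable. In the second case it has cardinality exactly $2^{\aleph_0}$.*

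The first sentence is Theorem 1.1 of [2], and we prove it in Sections 2–4. The second sentence is a sharpening also obtained in [2], and we prove it in Section 5.

### Previous proofs

Shelah [10] proved the corresponding theorem for the fundamental group by a method related to forcing. Pawlikowski [9] gave a forcing-free proof. Conner and Corson adapted and simplified Pawlikowski's argument to treat homology, and theirs is the simplest earlier proof of the Theorem that I know. Corson's generalization to other quotients of the fundamental group [3] uses Pawlikowski's lemma on equivalence relations with the Baire property. The finite presentation theorem of Dydak and Virk [4] takes Pawlikowski's result as an input.

The proof in [2] runs as follows.

1. The Hurewicz theorem and a theorem of Cannon and Conner on nerves [1] produce small homologically nontrivial loops. Their infinite concatenations are indexed by the Cantor set.
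2. Products of commutators and the closure properties of analytic sets show that being homologous is an analytic relation on this Cantor set.
3. By the Lusin–Sierpiński theorem, the relation has the Baire property.
4. By the Kuratowski–Ulam theorem, it is meager.
5. A second use of Kuratowski–Ulam and a transfinite recursion give uncountably many classes. Mycielski's theorem [7] gives continuum many.

### What is new

The contribution is the proof. Steps 2–4 are replaced by one direct argument, Lemma 2. It works with the bounding 2-chains themselves and obtains two of them as limits of Cauchy sequences. No regularity property of the homology relation is quoted or proved.

Uncountability then follows at once from Baire's category theorem, with no product space and no transfinite recursion. For the exact cardinality, we construct a family of pairwise non-homologous loops indexed by the real numbers. The two theorems quoted in step 1 are replaced by a short computation with 1-chains.

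Several ideas are borrowed. The infinite concatenations and their property (2) below come from [10, 9, 2], and the use of meager sets follows [9]. Lemma 1 is a chain version of a standard argument; compare [1]. The statement of Lemma 2 could also be deduced from the Lusin–Sierpiński theorem. Our proof of it combines two classical devices, Cantor–Bendixson pruning and alternate shrinking as in the Banach–Mazur game. Section 5 proves the special case of Mycielski's theorem that is needed, using Dedekind cuts and the familiar description of meager sets by blocks; compare [11].

### Conventions and standard facts

Paths $[0,1]\to X$ are regarded as singular 1-simplices, and $\bar\gamma$ is the reverse of a path $\gamma$. For 1-chains $a$ and $b$, we write $a\sim b$ if $a-b$ is a boundary in $X$.

A set $A$ is *dense in* an open set $O$ if $O\subseteq\overline A$. It is *nowhere dense* if it is dense in no nonempty open set. It is *meager* if it is a countable union of nowhere dense sets.

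Besides Baire's theorem that the Cantor set is not meager in itself, we use three textbook facts.

* **(F1)** A constant path is $\sim 0$, and $\bar\gamma\sim-\gamma$. If $\gamma$ is subdivided into paths $\gamma_1,\dots,\gamma_k$, then $\gamma\sim\gamma_1+\dots+\gamma_k$ [5, §2.A].
* **(F2)** A compact, locally connected metric space has a base of path-connected open sets [8, Chapter VIII].
* **(F3)** For a compact metric space $K$, the space $C(K,X)$ of continuous maps is complete and separable in the supremum metric [6, Theorem 4.19].

## 2. Small loops

**Lemma 1.** *Suppose that each point of $X$ has a neighbourhood all of whose loops are null-homologous in $X$. Then $H_1(X)$ is finitely generated.*

*Proof.* Using a Lebesgue number, choose $\varepsilon>0$ such that every loop of diameter $<6\varepsilon$ is $\sim0$. By compactness and (F2), there is a finite set $S\subseteq X$ such that for each $y\in X$ we can choose a path $c(y)$ of diameter $<\varepsilon$ from a point of $S$ to $y$. Extend $c$ linearly to 0-chains.

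For each ordered pair of points of $S$ that can be joined by a path of diameter $<3\varepsilon$, fix one such path. Let $G$ be the group of 1-chains generated by these finitely many paths.

Let $\gamma$ be a path of diameter $<\varepsilon$ from $y$ to $y'$. The path $c(y)\,\gamma\,\overline{c(y')}$ has diameter $<3\varepsilon$, so it has the same endpoints as one of the fixed paths, say $e$. Together with $\bar e$ it forms a loop of diameter $<6\varepsilon$. Hence
$$\gamma\sim e+c(\partial\gamma).$$
By subdivision and linearity, every 1-chain $a$ satisfies $a\sim b+c(\partial a)$ for some $b\in G$. In particular, every cycle is homologous to a cycle in $G$. Thus $H_1(X)$ is a quotient of a subgroup of the finitely generated abelian group $G$. ∎

## 3. The key lemma

Let $\Omega=\{0,1\}^I$, where $I$ is countably infinite, and fix a metric inducing the product topology. A *cylinder* is a subset of $\Omega$ obtained by prescribing finitely many coordinates. Two points of $\Omega$ are *adjacent* if they differ in exactly one coordinate.

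**Lemma 2.** *Let $g_z$ and $h_z$ be loops in $X$ that depend continuously on $z\in\Omega$, in the supremum metric. If the set*
$$Z=\{z\in\Omega: g_z\sim h_z\}$$
*is not meager, then it contains two adjacent points.*

*Proof.* **The space of chains.** A point $z$ lies in $Z$ exactly when
$$g_z-h_z=\partial(\pm s_1\pm\dots\pm s_m)\tag{1}$$
for some singular 2-simplices $s_1,\dots,s_m$. There are only countably many choices of $m$ and the signs. We can therefore fix one choice for which the solution set
$$W=\{(z,s_1,\dots,s_m)\in\Omega\times C(\Delta^2,X)^m:\ (1)\text{ holds}\}$$
has non-meager image under the projection $p:W\to\Omega$.

Expand (1) and move each negative term to the other side. The equation then says that two finite lists of paths agree up to order. Each of these paths depends continuously on $(z,s_1,\dots,s_m)$, and there are only finitely many ways to match the lists. So $W$ is closed, and by (F3) it is complete and separable.

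**Pruning.** Let $N$ be the union of all open subsets of $W$ with meager image. Countably many of them cover $N$, so $p(N)$ is meager. Thus $W\setminus N$ is nonempty and closed. If an open set $U$ meets $W\setminus N$, then $p(U)$ is not meager, and so neither is $p(U\setminus N)\supseteq p(U)\setminus p(N)$.

Replace $W$ by $W\setminus N$. It is still complete and nonempty, and it now has the following property:

> $(*)$ The image under $p$ of every nonempty open subset of $W$ is dense in some nonempty open subset of $\Omega$.

**Shrinking.** By $(*)$, the set $p(W)$ is dense in a cylinder $Q$. Let $\sigma:\Omega\to\Omega$ flip one fixed coordinate that $Q$ does not prescribe, and put $q=\sigma\circ p$. Then $q$ also satisfies $(*)$, and $q(W)$ is dense in $\sigma(Q)=Q$.

Call a pair $(U,V)$ of open subsets of $W$ *linked* if $p(U)$ and $q(V)$ are dense in a common nonempty open set $O$. We have just seen that $(W,W)$ is linked.

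Either member of a linked pair can be shrunk to arbitrarily small diameter while the pair stays linked. Indeed, $U\cap p^{-1}(O)$ is nonempty and open. Let $U'$ be any nonempty open subset of it. By $(*)$, the set $p(U')$ is dense in a nonempty open set $O'$, and $O'$ meets $O$ because $p(U')\subseteq O$. Both $p(U')$ and $q(V)$ are dense in $O\cap O'$, so $(U',V)$ is linked. The same argument with $q$ shrinks $V$.

Shrinking the two members in turn gives linked pairs $(U_k,V_k)$ with
$$U_1\supseteq U_2\supseteq\cdots,\qquad V_1\supseteq V_2\supseteq\cdots,$$
and with diameters tending to $0$. Since each pair is linked, we can choose $w_k\in U_k$ and $w'_k\in V_k$ such that $p(w_k)$ and $q(w'_k)$ are within $1/k$ of each other. Both sequences are Cauchy, and their limits $w,w'\in W$ satisfy
$$p(w)=q(w')=\sigma(p(w')).$$
So $p(w)$ and $p(w')$ are adjacent points of $Z$. ∎

## 4. Finitely generated or uncountable

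Suppose that $H_1(X)$ is not finitely generated. By Lemma 1, there is a point $x$ each of whose neighbourhoods contains a loop that is not null-homologous in $X$. By (F2), we may take the neighbourhoods to be path-connected and conjugate the loops so that they are based at $x$. By (F1), this does not change their homology classes. Thus for each $n\in\mathbb N=\{0,1,\dots\}$ there is a loop $\ell_n\not\sim0$ that is based at $x$ and stays within distance $2^{-n}$ of $x$.

Let $D=\{0,1\}^{\mathbb N}$. For $\alpha\in D$, define $f_\alpha:[0,1]\to X$ as follows. On the interval $[1-2^{-n},\,1-2^{-n-1}]$, it runs through $\ell_n$ if $\alpha(n)=1$ and rests at $x$ if $\alpha(n)=0$. Put $f_\alpha(1)=x$. Since the $\ell_n$ shrink to $x$, each $f_\alpha$ is a continuous loop.

If $\alpha$ and $\beta$ agree in the coordinates below $n$, then $f_\alpha$ and $f_\beta$ are within $2^{1-n}$ of each other. So $f_\alpha$ depends continuously on $\alpha$.

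If $\alpha$ and $\beta$ differ exactly at $n$, then subdividing at the ends of the $n$th interval gives $f_\alpha-f_\beta\sim\pm\ell_n$. Therefore
$$f_\alpha\not\sim f_\beta\quad\text{whenever $\alpha$ and $\beta$ are adjacent.}\tag{2}$$

For each $\beta$, the set $\{\alpha\in D:f_\alpha\sim f_\beta\}$ contains no two adjacent points, by (2). By Lemma 2, applied with $g_\alpha=f_\alpha$ and $h_\alpha=f_\beta$, it is meager. These sets cover $D$, so by Baire's theorem there are uncountably many of them. Hence $H_1(X)$ is uncountable. ∎

## 5. The exact cardinality

Keep the assumption and notation of Section 4, and consider
$$E=\{(\alpha,\beta):f_\alpha\sim f_\beta\}\subseteq D\times D=\{0,1\}^{\mathbb N\sqcup\mathbb N}.$$
Two adjacent points of $D\times D$ have one entry in common, and their other entries are adjacent in $D$. By (2), they cannot both lie in $E$. So $E$ is meager by Lemma 2. Write $E\subseteq\bigcup_kF_k$, where $F_0\subseteq F_1\subseteq\cdots$ are nowhere dense.

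We choose finite binary words $u_k,v_k$ with $|u_k|=|v_k|>0$, recursively in $k$. Put $n_k=|u_0|+\dots+|u_{k-1}|$, and let $T_k:D\times D\to D\times D$ delete the first $n_k$ digits of both sequences. This map sends each of the finitely many cylinders determined by the deleted digits homeomorphically onto $D\times D$. Hence $T_k(F_k)$ is nowhere dense, and so it misses some cylinder. We can therefore choose $u_k$ and $v_k$ such that
$$\text{no pair in $T_k(F_k)$ begins with }(u_k,v_k).\tag{3}$$

Enumerate the rationals as $\rho_0,\rho_1,\dots$. For $r\in\mathbb R$, define $\alpha_r\in D$ as the concatenation
$$\alpha_r=b_0b_1b_2\cdots,\qquad b_k=\begin{cases}u_k&\text{if } r<\rho_k,\\ v_k&\text{if } r\ge\rho_k.\end{cases}$$

Let $r<t$. There are infinitely many $k$ with $r<\rho_k<t$. For each of them, $T_k(\alpha_r,\alpha_t)$ begins with $(u_k,v_k)$, so $(\alpha_r,\alpha_t)\notin F_k$ by (3). Since the sets $F_k$ increase, $(\alpha_r,\alpha_t)$ lies in none of them, and hence not in $E$.

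Thus the loops $f_{\alpha_r}$, for $r\in\mathbb R$, are pairwise non-homologous, and $|H_1(X)|\ge2^{\aleph_0}$. Conversely, the separable metric space $C([0,1],X)$ has at most $2^{\aleph_0}$ points, so there are at most $2^{\aleph_0}$ singular 1-chains. This completes the proof of the Theorem. ∎

## 6. A remark on Shelah's theorem

The same argument proves Shelah's theorem that the fundamental group of a Peano continuum is finitely generated or has cardinality $2^{\aleph_0}$. Read $\sim$ as homotopy of paths relative to their endpoints, and make three changes.

* In Lemma 1, the displayed formula becomes $\gamma\sim\overline{c(y)}\,e\,c(y')$. The intermediate paths $c(y)$ cancel along a subdivided loop, so $\pi_1(X)$ is a quotient of the fundamental group of a finite graph.
* In Lemma 2, take all loops to be based at $x$. Let $W$ be the closed set of pairs $(z,H)\in\Omega\times C([0,1]^2,X)$ in which $H$ is a based homotopy from $g_z$ to $h_z$. Pruning and shrinking are unchanged.
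* Property (2) holds because $a[\ell_n]b\ne ab$ for all $a,b\in\pi_1(X,x)$.
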